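\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}

\begin{center}
{\LARGE\bf Lines on subvarieties of\\[2mm] Oeljeklaus-Toma manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An Oeljeklaus-Toma (OT-) manifold is a compact complex manifold built
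from a number field $K$ and a group $U$ of units of $K$. Ornea,
Verbitsky and Vuletescu proved that it has no proper subvarieties of
positive dimension when each $u\in U\setminus\{1\}$ generates $K$.
We give a short direct proof. One application of Stokes' formula shows
that any such subvariety is covered by affine lines. The closure of a
line yields a non-zero algebraic integer tangent to the subvariety,
and its multiples by the powers of a unit span all directions.
The same argument bounds from below the dimension of subvarieties in
an arbitrary OT-manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

To a number field $K$ with $s>0$ real and $2t>0$ non-real embeddings,
and to a suitable group of units $U$, Oeljeklaus and Toma \cite{ot}
attached a compact non-K\"ahler manifold $X(K,U)$ of dimension
$n=s+t$. The case $s=t=1$ gives Inoue surfaces \cite{inoue}.

These manifolds have few subvarieties. Throughout the paper, a
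{\bf subvariety} is an irreducible closed analytic subset of positive
dimension. Ornea and Verbitsky \cite{ov} showed that there are no
proper ones when $t=1$. For any $t$, there are no curves, by a theorem
of Verbitskaya \cite{curves}, who also studied surfaces in
\cite{surfaces}. Proper subvarieties do occur for some fields with
non-trivial subfields (\cite[Remark 1.7]{ot}, \cite[Section 3]{ovv}).
Our purpose is to simplify the proof of the main result of Ornea,
Verbitsky and Vuletescu:

\begin{theorem}[{\cite[Theorem 1.1]{ovv}}]\label{main}
If $\Q(u)=K$ for every $u\in U\setminus\{1\}$, then the OT-manifold
$X(K,U)$ has no subvarieties other than itself.
\end{theorem}

The proof in \cite{ovv}, the only one we are aware of, works with a
subvariety of minimal dimension. Using the absence of curves and the
Remmert-Stein theorem, it shows that this subvariety is smooth and flat
affine. It then excludes complex tori, finds a fixed point of the
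stabilizer, and concludes by an argument on cohomological dimension.

We need none of these steps. We take any subvariety $Z$, singular or
not, lift it to the universal cover, and make three observations.
\begin{enumerate}
\item By the maximum principle, the lift is preserved by a deck
transformation whose linear part is a unit $u\ne1$.
\item By Stokes' formula, the Gauss map of the lift is degenerate, and
the lift is covered by affine lines.
\item The closure of such a line in $X$ is a real torus. This makes
some non-zero $a\in K$ tangent to the lift, and then so are
$ua,u^2a,\dots$
\end{enumerate}
The outcome holds for all OT-manifolds. Let $\sigma_1,\dots,\sigma_n$
be the embeddings of $K$ used to define $X(K,U)$.

\begin{theorem}\label{bound}
For any subvariety $Z$ of an OT-manifold $X(K,U)$, there is a unit
$u\in U\setminus\{1\}$ such that
\[
\dim Z\ \geqslant\ \#\{\sigma_1(u),\dots,\sigma_n(u)\}.
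\]
\end{theorem}

For a primitive $u$ the right-hand side is $n$, which gives
Theorem~\ref{main}. The absence of curves is now a consequence, and
the case $t=1$ also follows from the proof
(Remarks~\ref{nocurves} and~\ref{tone}).

The closest argument is the one in \cite{ov}. There an exact
semipositive form $\omega$ is introduced, $\omega^{\dim Z}$ is
integrated over $Z$ to produce lines when $t=1$, and the closures of
these lines are computed. We follow this plan, and our main addition
is a second closed form, coming from the Gauss map, which produces
lines for every $t$. The use of the Gauss map is modelled on the
theory of subvarieties of complex tori \cite{gh79}. As in \cite{ovv},
primitivity enters through the distinct eigenvalues of $u$.

Although we do not use it, we also recover the other theorem of
\cite{ovv}.

\begin{theorem}[{\cite[Theorem 1.2]{ovv}}]\label{flat}
In an OT-manifold, any subvariety of minimal dimension is smooth, and
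is locally an affine subspace in the standard flat coordinates.
\end{theorem}

Section~\ref{secOT} fixes the notation. The three observations are
proved in Sections~\ref{secStab}, \ref{secGauss} and~\ref{secMain}, and
this completes the proof of Theorems~\ref{main} and~\ref{bound}.
Section~\ref{secFlat} is a supplement containing the proof of
Theorem~\ref{flat}.

\section{OT-manifolds}\label{secOT}

We recall the construction from \cite{ot}. Let
$\sigma_1,\dots,\sigma_s$ be the real embeddings of $K$, and let
$\sigma_{s+1},\dots,\sigma_n$ represent the $t$ conjugate pairs of
non-real ones. The map $\sigma=(\sigma_1,\dots,\sigma_n)$ identifies
$K\otimes_\Q\R$ with $\R^s\times\C^t\subset\C^n$, and sends the ring of
integers $\OK$ to a lattice in $\R^s\times\C^t$. We write $\C^t$ for
the subspace $\{0\}\times\C^t$.

Let $\HH$ be the upper half-plane, $D=\HH^s\times\C^t$, and
$p:D\to\HH^s$ the projection. Put $z_i=x_i+\sqrt{-1}\,y_i$ for
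$i\leqslant s$. A group $U$ of totally positive units is
{\bf admissible} if $u\mapsto(\log\sigma_1(u),\dots,\log\sigma_s(u))$
identifies it with a lattice in $\R^s$. The group $\Gamma=U\ltimes\OK$
then acts on $D$ by
\[
\gamma(z)=\big(\sigma_j(u)z_j+\sigma_j(a)\big)_{j=1}^n,
\qquad \gamma=(u,a),
\]
and the action is free, properly discontinuous and cocompact. We call
$u$ the {\bf multiplier} of $\gamma$.

\begin{definition}[\cite{ot}]
The {\bf OT-manifold} $X=X(K,U)$ is the quotient $D/\Gamma$. The
covering map is denoted by $\pi:D\to X$.
\end{definition}

\begin{remark}\label{free}
Any $\gamma\neq1$ changes the first coordinate of every point of $D$.
Indeed, if $\sigma_1(u)z_1+\sigma_1(a)=z_1$, then the imaginary parts
give $u=1$, and hence $a=0$. The same observation is used in
\cite{curves} and \cite{ovv}.
\end{remark}

\begin{remark}
By admissibility, $\log|\sigma_j(u)|$ is a linear function of the
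numbers $\log\sigma_1(u),\dots,\log\sigma_s(u)$. So there are monomials
$h_1,\dots,h_n$ in $y_1,\dots,y_s$, with real exponents, such that
\begin{equation}\label{weights}
h_j\circ\gamma=|\sigma_j(u)|\,h_j\qquad\text{for all }\gamma=(u,a).
\end{equation}
\end{remark}

\begin{remark}[\cite{ov}]
The 1-forms $dx_i/y_i$ are $\Gamma$-invariant, so
\[
\omega=d\sum_{i=1}^s\frac{dx_i}{y_i}
      =\sum_{i=1}^s\frac{dx_i\wedge dy_i}{y_i^2}
\]
is exact on $X$. It is a semipositive $(1,1)$-form with kernel $\C^t$.
\end{remark}

\section{Stabilizers of subvarieties}\label{secStab}

From now on, $Z\subset X$ is a subvariety of dimension $k\geqslant1$.
Choose a connected component $W$ of $\pi^{-1}(Z_\reg)$, and let
$G\subset\Gamma$ be its stabilizer. The manifold $W$ covers $Z_\reg$,
and its closure $\tZ$ in $D$ is an irreducible component of
$\pi^{-1}(Z)$.

The quotient $\tZ/G$ is compact. To see this, take a compact set $C$
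with $\Gamma C=D$. The components of $\pi^{-1}(Z)$ form a locally finite
family, so only finitely many translates
$\gamma_1\tZ,\dots,\gamma_m\tZ$ meet $C$, and then
$\tZ\subset G\cdot\bigcup_i\gamma_i^{-1}C$.

\begin{lemma}\label{unit}
Some element of $G$ has multiplier $u\neq1$. In particular, $z_1$ is
not constant on $W$.
\end{lemma}

\begin{proof}
If all multipliers are $1$, then $|e^{\sqrt{-1}z_1}|=e^{-y_1}$ is
$G$-invariant, so it attains its maximum on $\tZ$. By the maximum
principle $z_1$ is constant on $\tZ$, and $G$ is trivial by
Remark~\ref{free}. Thus $\tZ$ is a compact irreducible analytic subset
of $\C^n$, that is, a point. This contradicts $k\geqslant1$. The second
assertion follows from the first and Remark~\ref{free}.
\end{proof}

\section{The Gauss map and affine lines}\label{secGauss}

Let $\Gr$ be the Grassmannian of $k$-planes in $\C^n$, and let
$g:W\to\Gr$, $g(z)=T_zW$, be the {\bf Gauss map}. The following local
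fact is classical (see \cite[(2.10)]{gh79}). We include the usual
computation.

\begin{lemma}\label{linear}
If $dg$ has maximal rank at $z$, then $W$ contains a neighbourhood of
$z$ in the affine space $z+\ker d_zg$.
\end{lemma}

\begin{proof}
Near $z$, the kernel $N$ of $dg$ is the tangent bundle to the fibres of
$g$. Let $\nabla$ be the ordinary derivative in $\C^n$. A tangent field
$\xi$ lies in $N$ if and only if $\nabla_\xi\eta$ is tangent to $W$ for
all tangent fields $\eta$, or equivalently
$\nabla_\eta\xi=\nabla_\xi\eta-[\xi,\eta]$ is. So for $\xi,\xi'$ in $N$,
both $\nabla_\xi\xi'$ and
\[
\nabla_\eta\nabla_\xi\xi'
=\nabla_\xi\nabla_\eta\xi'+\nabla_{[\eta,\xi]}\xi'
\]
are tangent. Hence $\nabla_\xi\xi'$ lies in $N$, and the fibres of $g$
are totally geodesic in $\C^n$.
\end{proof}

To allow $Z$ to be singular, we quote two standard facts. First, the
closure $\widehat Z$ of $\{T_xZ:x\in Z_\reg\}$ in the Grassmann bundle
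of $TX$ is a compact analytic set of dimension $k$, the Nash blow-up of
$Z$ \cite{nobile}. Second, a smooth exact $2k$-form on a complex
manifold has integral zero over any compact analytic subset of pure
dimension $k$ (\cite{lelong}, \cite[Chapter 0]{gh}).

\begin{proposition}\label{lines}
For each $z$ in a dense open subset of $W$, there is a non-zero
$v\in\C^t$ such that $z+\C v\subset\tZ$.
\end{proposition}

\begin{proof}
An element $(u,a)$ of $\Gamma$ multiplies the Pl\"ucker coordinate $P_I$
on $\Gr$ by $\prod_{j\in I}\sigma_j(u)$. By \eqref{weights}, the closed
form
\[
\rho=\sqrt{-1}\,\partial\bar\partial\log
\sum_{|I|=k}|P_I|^2\prod_{j\in I}h_j^{-2}
\]
on $D\times\Gr$ is $\Gamma$-invariant, so it descends to the Grassmann
bundle $(D\times\Gr)/\Gamma$. Let $r$ be the maximal rank of $dp$ on
$W$. Then $r\geqslant1$ by Lemma~\ref{unit}, and since $\omega$ is
exact,
\begin{equation}\label{stokes}
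\int_{\widehat Z}\omega^r\wedge\rho^{k-r}=0.
\end{equation}

Pull the integrand back to $W$ by $z\mapsto(z,g(z))$. It vanishes where
$dp$ has rank less than $r$. Where the rank is $r$, the kernel of
$\omega$ on $T_zW$ is the $(k-r)$-dimensional space
$F_z=T_zW\cap\C^t$, and the integrand is a positive volume form times
$\det(\rho|_{F_z})$. The $h_j$ are constant along $\C^t$, so
$\rho|_{F_z}$ is the pull-back by $dg$ of a Fubini-Study form on $\Gr$.
The integrand is therefore non-negative, and it is positive at $z$ if
$dg$ is injective on $F_z$ (in particular, if $F_z=0$).

By \eqref{stokes} it vanishes identically. So at each point $z$ where
$dp$ and $dg$ both have maximal rank, $\ker d_zg$ contains a non-zero
$v\in\C^t$. The line $z+\C v$ lies in $D$, and an open piece of it lies
in $W$ by Lemma~\ref{linear}. By the identity theorem, the whole line
lies in $\tZ$.
\end{proof}

\section{The proof of the main result}\label{secMain}

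\begin{lemma}\label{rational}
Suppose that $z\in W$, $v\in\C^t$ and $z+\C v\subset\tZ$. Then $v$ is a
real linear combination of vectors $\sigma(a)\in T_zW$ with $a\in\OK$.
\end{lemma}

\begin{proof}
The closure of the image of $\C v$ in the real torus
$(\R^s\times\C^t)/\sigma(\OK)$ is a connected closed subgroup, hence a
subtorus. Its Lie algebra $A$ contains $v$ and is spanned by lattice
vectors. The set $\pi^{-1}(Z)$ is closed and $\OK$-invariant, so it
contains $z+A$. Near $z$ it coincides with $W$, whence $A\subset T_zW$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{bound}]
Consider the $\Q$-vector space
\[
M=\{a\in K:\ \sigma(a)\in T_zW\text{ for all }z\in W\}.
\]
For each of the countably many $a\in K\setminus M$, the points at which
$\sigma(a)$ is tangent form a proper analytic subset of the connected
manifold $W$. By Baire's theorem, some point $z$ as in
Proposition~\ref{lines} avoids all these subsets.
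Lemma~\ref{rational}, applied at this point, gives a non-zero $a\in M$.

Let $u\ne1$ be the multiplier from Lemma~\ref{unit}. It is the linear
part of a map preserving $W$, so $uM\subset M$, and $T_zW$ contains all
the vectors
\[
\sigma(u^ma)=\big(\sigma_1(u)^m\sigma_1(a),\dots,
\sigma_n(u)^m\sigma_n(a)\big),\qquad m\geqslant0.
\]
No $\sigma_j(a)$ is zero. By Vandermonde's determinant, these vectors
span a complex space of dimension
$\#\{\sigma_1(u),\dots,\sigma_n(u)\}$. This proves Theorem~\ref{bound}.
If $\Q(u)=K$, the $n$ numbers $\sigma_j(u)$ are distinct, so $\dim Z=n$
and $Z=X$. This proves Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{nocurves}
If all $\sigma_j(u)$ are equal, then $u$ is a positive rational unit,
so $u=1$. Thus Theorem~\ref{bound} always gives $\dim Z\geqslant2$,
which is the theorem of \cite{curves}. The bound is attained by the
Inoue surface constructed in \cite[Section 3]{ovv}.
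\end{remark}

\begin{remark}\label{tone}
If $t=1$, the proof shows that the real span of $\sigma(M)$ contains
$\C v=\C^t$. For $b\neq0$ in $K$, the real linear extension of the
functional $a\mapsto\Tr_{K/\Q}(ba)$ is
$2\operatorname{Re}(\sigma_n(b)z_n)\not\equiv0$ on $\C^t$. Hence no
non-zero $\Q$-linear functional vanishes on $M$, so $M=K$ and $Z=X$.
This is the theorem of \cite{ov}.
\end{remark}

\section{Flat affine subvarieties}\label{secFlat}

Nothing in this section is needed for Theorem~\ref{main}. We keep the
previous notation, and denote by $V$ the real span of $\sigma(M)$.

\begin{proof}[Proof of Theorem~\ref{flat}]
Let $Z$ have minimal dimension. Its proper analytic subsets are then
finite, and $k\geqslant2$ by Remark~\ref{nocurves}.

\smallskip
{\bf Step 1: $\tZ$ is smooth.} The constant fields in $V\neq0$ are
tangent to $W$ and their orbits stay in $D$. By the identity theorem,
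$\tZ$ is invariant under translations by $V$. So is its singular set,
which is discrete and must therefore be empty. Thus $\tZ/G$ is a
compact manifold immersed onto $Z$. It has no divisors, since their
images would be smaller subvarieties.

\smallskip
{\bf Step 2: $\tZ$ is affine.} As in \cite{ovv}, choose $I$ with
$|I|=k$ and $\bigwedge_{i\in I}dz_i\not\equiv0$ on $\tZ$. The zero
divisor of this form is $G$-invariant, hence empty, so the $z_i$,
$i\in I$, are local coordinates everywhere. Let $\partial_i$ be the
coordinate fields, and put $f=\partial_iz_j$ for some $i\in I$ and
$j\leqslant n$.

Suppose that $\partial_lf\not\equiv0$ for some $l\in I$. An element of
$G$ with multiplier $u$ multiplies $f$ by $\sigma_j(u)/\sigma_i(u)$, and
$\partial_lf$ by $\sigma_j(u)/(\sigma_i(u)\sigma_l(u))$. So neither
function has zeros, and the holomorphic vector field
$(f/\partial_lf)\,\partial_l$ is $G$-invariant, hence complete. Along an
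orbit $c:\C\to\tZ$ we have $f(c(\zeta))=e^\zeta f(c(0))$. However,
$p\circ c$ is constant by Liouville's theorem, and the $G$-invariant
function $|f|h_i/h_j$ is bounded, so $f\circ c$ is bounded. This is a
contradiction.

All $\partial_iz_j$ are therefore constant. Hence $\tZ$ is the
intersection of $D$ with an affine subspace, whose direction we denote
by $E$. By Lemma~\ref{rational}, $E\cap\C^t\subset V$.

\smallskip
{\bf Step 3: distinct translates of $\tZ$ are disjoint.} Let $U_0$ be
the group of multipliers of $G$, and $L=\Q(U_0)$. Some $\sigma_j$
differs on $U_0$ from each of $\sigma_1,\dots,\sigma_s$. Otherwise, as
the units in $U_0$ have norm $1$, a monomial $\prod y_i^{m_i}$ with all
$m_i>0$ would be $G$-invariant, and so bounded away from zero on $\tZ$.
But $\tZ$ is an affine section of $D$ on which $z_1$ is not constant, so
it contains a segment ending on the boundary of $D$, along which this
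monomial tends to zero.

Fix this $j$, and for each $i\leqslant s$ choose $u_i\in U_0$ with
$\sigma_j(u_i)\ne\sigma_i(u_i)$. Letting $K$ act diagonally on $\C^n$,
put
\[
P=\prod_{i=1}^s\big(u_i-\sigma_i(u_i)\operatorname{Id}\big).
\]
This is a real combination of elements of $U_0$. It maps $\C^n$ into
$\C^t$, and its $j$-th diagonal entry is non-zero. In particular,
$PE\subset E\cap\C^t\subset V$.

Now let $z\in\tZ\cap\gamma\tZ$, and let $E',M',V'$ be the analogues of
$E,M,V$ for $\gamma\tZ$. Since $U$ is abelian, $M$ and $M'$ are both
vector spaces over $L$, and $PE'\subset V'$. Take $\delta\in G$ with
multiplier $u\neq1$. Then $\delta'=\gamma\delta\gamma^{-1}$ preserves
$\gamma\tZ$, and $\delta'=\delta+\sigma(b)$ for some $b\in\OK$. We have
\[
\sigma(b)=(\delta'z-z)-(\delta z-z)\in E'+E,
\qquad\text{so}\qquad P\sigma(b)\in V+V'.
\]
If $b\notin M+M'$, then $Lb\cap(M+M')=0$, and the real span of
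$\sigma(Lb)$ meets $V+V'$ only in $0$. This forces $P\sigma(b)=0$,
although its $j$-th coordinate is non-zero. Hence $b=m+m'$ with $m\in M$
and $m'\in M'$.

The map $\delta+\sigma(m)=\delta'-\sigma(m')$ preserves both $\tZ$ and
$\gamma\tZ$. It moves $z$, because it multiplies $y_1$ by
$\sigma_1(u)\neq1$. So the convex set $\tZ\cap\gamma\tZ$ contains a
segment. Distinct components of $\pi^{-1}(Z)$ can meet only in the
discrete set $\pi^{-1}(\Sing Z)$, and therefore $\gamma\tZ=\tZ$. Thus
$\pi^{-1}(Z)$ is a locally finite disjoint union of affine sections of
$D$, as required.
\end{proof}

\begin{remark}
This proof is longer than the corresponding passage in the arXiv
version of \cite{ovv}, because it fills in two points. There the
constancy of $f$ is inferred from the absence of divisors. By itself,
this only shows that $f$ is zero or has no zeros: on a complex torus
without divisors, $e^{z_1}$ is a non-constant section of a flat line
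bundle. Also, the possible crossing of affine sheets, excluded in
Step~3, is not discussed there. Neither point arises in our proof of
Theorem~\ref{main}.
\end{remark}

\end{document}
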